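\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A direct proof of the upper bound for the Ramsey number of tight cycles versus cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C_s^3$ denote the 3-uniform tight cycle on $s$ vertices. Mubayi proved that
$r(C_s^3,K_n^3)<2^{c_sn\log n}$ when $s\not\equiv 0$ (mod 3) and either $s\ge 16$ or $s\in\{8,11,14\}$.
We give a short proof by a single induction on $n$ that produces the cycle itself, without auxiliary hypergraphs, blowups or homomorphisms. It shows that
$$r(C_s^3,K_n^3)\le (n!)^{s^2}$$
for every $s\ge 7$ not divisible by 3, so it also covers the lengths 7, 10 and 13.
\end{abstract}

\section{Introduction}

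A 3-graph $H$ is a family of triples, called edges, from a vertex set $V(H)$. A set of vertices is independent if it contains no edge. For a 3-graph $F$, the Ramsey number $r(F,K_n^3)$ is the least $N$ such that every 3-graph on $N$ vertices contains a copy of $F$ or an independent set of size $n$. This note concerns the case where $F$ is the tight cycle $C_s^3$, which consists of $s$ cyclically ordered vertices and has an edge on every three consecutive ones. Logarithms are to base 2.

In graphs, the Ramsey number of a fixed cycle versus $K_n$ is polynomial in $n$. The same holds for $C_s^3$ when 3 divides $s$, since the cycle is then 3-partite. For the other lengths $s\ge5$, Mubayi and R\"odl~\cite{MR} showed that $r(C_s^3,K_n^3)$ lies between $2^{\Omega(n)}$ and $2^{O(n^2\log n)}$, and asked whether the exponent approaches $n^{1+o(1)}$ as the cycle gets longer. Mubayi answered their question with the following result.

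\begin{theorem}{\bf (\cite{Mu})}\label{mubayi}
Suppose that $s\not\equiv 0$ (mod 3) and that $s\ge16$ or $s\in\{8,11,14\}$. Then
$r(C_s^3,K_n^3)<2^{cn\log n}$ for some $c=c(s)>0$ and all $n\ge2$.
\end{theorem}

Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete~\cite{CFGHMSV} later proved the lower bound $2^{\Omega(n\log n)}$ for all tight cycles of length not divisible by 3. The upper bound for $s\in\{4,5,7,10,13\}$ was posed as a problem in~\cite{Mu} and again in the survey~\cite{MS}.

The proof in~\cite{Mu} is indirect. An induction based on Spencer's bound for the independence number finds one of three small 3-graphs. The supersaturation theorem of~\cite{MR}, extended to families, turns these into blowups. A chain of homomorphisms, with further applications of supersaturation, then leads to $C_8^3$ and on to the longer cycles.

We run the induction on $r(C_s^3,K_n^3)$ itself, and this makes the intermediate 3-graphs and their blowups unnecessary. The only tools are Jensen's inequality and Tur\'an's theorem for graphs. The result contains Theorem~\ref{mubayi}, with $c=s^2$.

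\begin{theorem}\label{main}
Let $s\ge7$ and $s\not\equiv0$ (mod 3). For every $n\ge3$,
$$r(C_s^3,K_n^3)\le n^{s^2}\,r(C_s^3,K_{n-1}^3).$$
Consequently $r(C_s^3,K_n^3)\le (n!)^{s^2}<2^{s^2n\log n}$ for every $n\ge2$.
\end{theorem}

Together with~\cite{CFGHMSV}, this gives $r(C_s^3,K_n^3)=2^{\Theta(n\log n)}$ for all these $s$. The argument does not apply to $s=4$ or $s=5$.

\section{Proof}

There are three steps. First, the bound for $n-1$ shows that no link has a large independent set; this is the observation behind the bound of Erd\H os and Hajnal~\cite{EH} for $K_4^3\setminus e$, and it is also the starting point of~\cite{Mu}. Second, we find a complete 3-partite 3-graph with one large part, by the convexity argument of K\H ov\'ari, S\'os and Tur\'an~\cite{KST} and Erd\H os~\cite{E}, in the form used for dependent random choice~\cite{FS}. This 3-graph contains tight cycles of length $3\lfloor s/3\rfloor$. Third, we use edges of the links to lengthen such a cycle by one or two vertices. Finding extra edges inside the parts from a small independence number is familiar from Ramsey--Tur\'an theory, and the segment $b_1,x,u,v,y,b_2$ below also occurs in Mubayi's embedding of $C_8^3$.

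Since $r(C_s^3,K_2^3)=2$, it is enough to prove the recurrence. Fix $n\ge3$ and put
$$t=\lfloor s/3\rfloor,\qquad m=r(C_s^3,K_{n-1}^3),\qquad q=n^{3t^2},\qquad k=q^2m,\qquad N=qk.$$
Then $t\ge2$, $k\ge t^2$ and $n\le N=n^{9t^2}m\le n^{s^2}m$. Suppose for a contradiction that $H$ is a 3-graph on $N$ vertices with no copy of $C_s^3$ and no independent set of size $n$.

\subsection{Links}

The link $L(x)$ of a vertex $x$ is the graph on $V(H)\setminus\{x\}$ whose edges are the pairs $uv$ with $xuv\in H$.

\begin{lemma}\label{link}
No link $L(x)$ has an independent set of size $m$.
\end{lemma}

\begin{proof}
By the definition of $m$, any $m$ vertices other than $x$ include a set $I$ of size $n-1$ that is independent in $H$. The set $I\cup\{x\}$ contains an edge of $H$, and this edge must use $x$.
\end{proof}

\subsection{A complete 3-partite subgraph}

\begin{lemma}\label{partite}
There are distinct vertices $b_1,\ldots,b_t,c_1,\ldots,c_t$ and a set $A$ of at least $3k$ other vertices such that, for every $a\in A$, the set
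$$W(a)=\{w: ab_iw\in H\hbox{ for all }i\}$$
contains $c_1,\ldots,c_t$ and has size at least $3k$.
\end{lemma}

\begin{proof}
Every $n$-set contains an edge, so $H$ has at least $\binom N3/\binom n3\ge (N/n)^3$ edges. Choose the vertices $a,b_1,\ldots,b_t,c_1,\ldots,c_t$ uniformly and independently, so that $\Pr(ab_1c_1\in H)\ge6/n^3$. Apply Jensen's inequality twice, first conditioning on $a,b_1,\ldots,b_t$ and then on $a,c_1$, to get
$$\Pr\big(c_1,\ldots,c_t\in W(a)\big)\ \ge\ \Pr\big(c_1\in W(a)\big)^t\ \ge\ \Pr(ab_1c_1\in H)^{t^2}\ \ge\ \frac{6^{t^2}}{q}\ \ge\ \frac7q.$$
The probability that $|W(a)|<3k$ and $c_1\in W(a)$ is at most $3k/N=3/q$. The probability that two of the $b_i$ or two of the $c_j$ coincide is at most $t^2/N\le1/q$. Removing these two events leaves probability at least $3/q$. Hence some choice of distinct $b_i$ and distinct $c_j$ works for a set $A$ of at least $3N/q=3k$ vertices $a$. As each $ab_ic_j$ with $a\in A$ is an edge, the sets $A$, $\{b_1,\ldots,b_t\}$ and $\{c_1,\ldots,c_t\}$ are disjoint.
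\end{proof}

\subsection{Closing the cycle}

By Lemma~\ref{link}, a maximal matching of $L(b_1)$ inside $A$ misses fewer than $m\le k$ vertices of $A$, so it has at least $k$ edges. Take one end from each of $k$ of these edges to form a set $X$. Every $x\in X$ then has a partner $x'\in A\setminus X$ with $x'b_1x\in H$.

In both cycles below, $a_3,\ldots,a_t$ are any distinct vertices of $A$ not otherwise used. When $t=2$, the cycle ends at $c_2$.

\medskip
\noindent{\bf Case 1: $s=3t+1$.}
Since $|X|\ge m$, Lemma~\ref{link} applied to $L(c_1)$ gives $x,y\in X$ with $xc_1y\in H$. Consider the cyclic sequence of $s$ distinct vertices
$$x',b_1,x,c_1,y,b_2,c_2,\ a_3,b_3,c_3,\ \ldots,\ a_t,b_t,c_t.$$
The triples $x'b_1x$ and $xc_1y$ are edges. Every other consecutive triple has the form $ab_ic_j$ with $a\in A$, and is an edge by Lemma~\ref{partite}.

\medskip
\noindent{\bf Case 2: $s=3t+2$.}
For each $x\in X$, choose $2k$ vertices of $W(x)$ other than $x',c_1,\ldots,c_t$, and let $G_x$ be the subgraph of $L(x)$ that they induce. Tur\'an's theorem~\cite{T} says that a graph with $2k$ vertices and average degree $d$ has an independent set of size at least $2k/(d+1)$. By Lemma~\ref{link}, the average degree of $G_x$ therefore exceeds $2k/m-1\ge q^2$, and $G_x$ has more than $kq^2$ edges. The $k$ graphs $G_x$ have more than $k^2q^2=N^2$ edges in total, so two of them, say $G_x$ and $G_y$, share an edge $uv$. Consider the cyclic sequence
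$$x',b_1,x,u,v,y,b_2,c_2,\ a_3,b_3,c_3,\ \ldots,\ a_t,b_t,c_t.$$
Its $s$ vertices are distinct: $u$ and $v$ differ from $x$, $y$ and the $b_i$ because they lie in $W(x)\cap W(y)$, and from $x'$ and the $c_j$ by the choice of $G_x$. The triples $x'b_1x$, $xuv$ and $uvy$ are edges by construction, and $b_1xu$ and $vyb_2$ are edges because $u\in W(x)$ and $v\in W(y)$. Every other consecutive triple again has the form $ab_ic_j$ with $a\in A$.

\medskip
In either case $H$ contains $C_s^3$. This contradiction proves Theorem~\ref{main}. \qed

\end{document}
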